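\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{Higher connectivity of spheres in the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wright proved that the spheres $S_r$ in the curve graph are connected in high complexity. We show that, for every $k$ and in high enough complexity, each $k$-dimensional sphere in $S_r$ can be contracted in $S_r\cup S_{r+1}$. This width is optimal: on a closed surface of genus at least $28$, no sphere of radius at least $3$ is simply connected. On all but finitely many surfaces, three consecutive spheres suffice in every degree below the connectivity of the curve complex. If there are at least $4r(k+1)+4$ punctures, then $S_r$ is itself $k$-connected.
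\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context.}
The curve complex of a surface is both highly connected \cite{Harer} and Gromov hyperbolic \cite{MMI}. Neither fact controls the set of curves at an exact distance from a given curve. Wright \cite{Wright} showed that these sets are nevertheless connected in high complexity, and used the same analysis to study the Gromov boundary. This paper concerns their higher homotopy groups.

\subsection{Main results.}
Let $\Sigma=\Sigma_{g,n}$ be the connected oriented surface of genus $g$ with $n$ punctures, and assume $\xi(\Sigma)=3g-3+n\geq 2$. Let $\cC\Sigma$ be its curve complex. Distances are measured in the $1$-skeleton, and a set of vertices stands for the full subcomplex it spans. Fix any vertex $c$. We write $S_r$ and $B_r$ for the sphere and the ball of radius $r$ about $c$, and $S_{[r,s]}$ for the subcomplex $S_r\cup\dots\cup S_s$. Set
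$$\omega=\omega(\Sigma)=\begin{cases} n-4 & \text{if } g=0,\\ 2g-2&\text{if } n=0,\\ 2g+n-3&\text{otherwise.}\end{cases}$$
The complex $\cC\Sigma$ is $(\omega-1)$-connected and not $\omega$-connected \cite{Harer,IJ}.

\begin{theorem}\label{T:main}
Let $r\geq1$ and $k\geq 0$, and let $\varphi$ be a continuous map from the $k$-dimensional sphere to $S_r$.
\begin{enumerate}
\item If $2g+n\geq 250(k+1)^3$, then $\varphi$ is null-homotopic in $S_r\cup S_{r+1}$.
\item If $2g+n\geq 23$ and $k\leq\omega-2$, then $\varphi$ is null-homotopic in $S_r\cup S_{r+1}\cup S_{r+2}$.
\item If $n\geq 4r(k+1)+4$, then $\varphi$ is null-homotopic in $S_r$. Thus $S_r$ is $k$-connected.
\end{enumerate}
For the finitely many surfaces with $2g+n<23$, statement (2) holds with $S_{[r,r+w]}$ in place of $S_{[r,r+2]}$, where $w$ is a universal constant.
\end{theorem}

It is natural to hope that, as for $k=0$, high complexity alone makes $S_r$ $k$-connected. This is false already for $k=1$, so $S_{r+1}$ cannot be removed from (1).

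\begin{theorem}\label{T:sharp}
Suppose $g\geq 28$ and $n\leq 1$. For every center $c$ and every $r\geq 3$, the group $H_1(S_r;\bZ)$ has infinite rank. The same is true of $H_1(S_{[r,s]};\bZ)$ whenever $0\le r\leq s$ and $s\geq3$.
\end{theorem}

\subsection{Previous results.}
Wright proved that $S_r$ is connected when $\xi\geq4$, and that two consecutive spheres suffice when $\xi=3$ and three when $\xi=2$ \cite[Theorem 1.1]{Wright}. Heinonen, Klein-Seetharaman and Sun removed one sphere in each of the last two cases \cite{HKS}.

The closest work to ours is that of Cao and Prakash \cite{CP}. For $\xi\geq10$ they contract loops of $S_r$ in $B_{r+M}-B_{r-3}$, where $M$ depends on $\Sigma$. They expect an analogue for each $k$, with constants depending on $k$. Theorem \ref{T:main} provides this analogue with no loss on the inside and a universal loss on the outside. Theorem \ref{T:sharp} shows that their ``almost simply connected'' cannot be replaced by ``simply connected''.

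\subsection{Structure of the proof.}
Our main task is to understand balls. We contract a sphere in $B_r$ by surgering its curves along a growing disc, in the manner of Hatcher's flow \cite{Hatcher}. The resulting curves are variants of the bicorns of \cite{PS}; on closed surfaces, bicorns are known to stay within distance $13$ of a geodesic \cite{KK}. We show that our curves never leave $B_{r+1}$. To do so we surger an entire path at once, an idea from \cite{BMM}, and detect essential curves by homology, as in \cite{Rasmussen}. When there are many punctures we move the punctures instead, and nothing is lost.

To pass from balls to spheres we push discs away from $c$ with the Bounded Geodesic Image Theorem. This step is a higher dimensional form of arguments in \cite{Schleimer,Wright,CP}, and it uses Gabai's theorem on ending lamination spaces \cite{Gabai}.

For Theorem \ref{T:sharp} we build pentagons on closed surfaces that are as rigid as those on the five times punctured sphere. Twisting one, as in \cite[Section 6]{Wright}, gives an edge of $S_r$ lying in no triangle of $B_r$.

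\subsection{Open questions.}
We do not claim that the cubic bound in Theorem \ref{T:main}(1) is optimal, and the range in (2) stops one short of the connectivity of $\cC\Sigma$.

\begin{question}
Does (1) hold in a range of $k$ linear in $2g+n$? Does (2) hold for $k=\omega-1$?
\end{question}

\begin{question}
For a fixed surface with many punctures, does $S_r$ fail to be simply connected once $r$ is large?
\end{question}

\section{Sufficient conditions for contracting a sphere}

\subsection{Background.}
Curves are essential, meaning neither trivial nor peripheral. Two curves are \emph{disjoint} if their intersection number is zero; in particular a curve is disjoint from itself. Components of the complement of a multicurve are regarded as punctured surfaces. If $\xi(V)=1$, then $\cC V$ is discrete as a complex, but its metric is that of the Farey graph. If $V$ is a pants, then $\cC V$ is empty and $\omega(V)=-1$.

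A curve \emph{cuts} a subsurface $V$ if it cannot be isotoped off $V$, and $d_V$ denotes distance between subsurface projections. Disjoint curves that cut $V$ have uniformly close projections. Besides the connectivity and hyperbolicity of curve complexes, we use the following two results, in which $\xi(U)\geq2$.

\begin{theorem}[Masur--Minsky \cite{MMII}]\label{T:BGI}
There is an $M$ such that, for every proper connected essential subsurface $V\subset U$ other than a pants, and all curves $a,b$ cutting $V$ with $d_V(a,b)>M$, each geodesic from $a$ to $b$ has a vertex that does not cut $V$. Here $V$ may be an annulus.
\end{theorem}

\begin{theorem}[Gabai \cite{Gabai}, Klarreich \cite{Klarreich}]\label{T:Gabai}
The Gromov boundary of $\cC U$ is $(\xi(U)-2)$-connected.
\end{theorem}

\subsection{Non-filling sets.}\label{SS:nonfilling}
For a finite non-empty set $\tau$ of curves, let $\tau^\perp$ be the complex of curves disjoint from all members of $\tau$. We call $\tau$ \emph{non-filling} if $\tau^\perp\neq\emptyset$. In that case $\tau^\perp$ is a cone, with apex any essential boundary curve of the subsurface filled by $\tau$.

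Suppose each simplex $\tau$ of a complex is assigned a contractible subcomplex $Y(\tau)\subset\cC\Sigma$, and that this assignment reverses inclusions. Call a map \emph{subordinate} to $Y$ if it sends each barycentric simplex $\tau_0\subset\dots\subset\tau_j$ into $Y(\tau_0)$. By induction over skeleta, a subordinate map on a subcomplex extends to the whole complex, and any two subordinate maps are homotopic through such maps.

\begin{lemma}\label{L:retract}
Let $\cR_s$ be the complex whose simplices are the non-filling subsets of $B_{s+1}$ whose members in $S_{s+1}$ are pairwise disjoint. Then $\cR_s$ retracts onto its subcomplex $B_{s+1}$.
\end{lemma}

\begin{proof}
Put $Y(\tau)=\tau^\perp\cap B_{s+1}$. If $\tau$ meets $B_s$, then $Y(\tau)=\tau^\perp$ is a cone. Otherwise $\tau$ is a multicurve, and $Y(\tau)$ is a cone with apex any member of $\tau$. The identity of $B_{s+1}$ is subordinate to $Y$, so it extends.
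\end{proof}

\subsection{Common neighbours.}
The next criterion goes back to Meshulam and Chudnovsky; see \cite{Kahle,Barmak}. We recall the argument.

\begin{lemma}\label{L:conic}
A finite flag complex in which every set of at most $2k+2$ vertices lies in the closed star of a vertex is $k$-connected.
\end{lemma}

\begin{proof}
Induct on $k$, the case $k=-1$ being non-emptiness. Cover the complex by closed vertex stars. For $2\leq j\leq k+2$, an intersection of $j$ stars satisfies the hypothesis with $2k+2-j\geq 2(k-j+1)+2$ in place of $2k+2$, so it is $(k-j+1)$-connected. In this situation the nerve theorem \cite[Theorem 10.6]{Bjorner} says that the complex is $k$-connected if the nerve is. The nerve contains the full $(k+1)$-skeleton on its vertices.
\end{proof}

\section{The key propositions}

The two theorems follow from three propositions, proved in the remaining sections.

\begin{proposition}\label{P:balls}
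Let $r\geq1$, and let $K$ be a finite subcomplex of $B_r$ of dimension at most $k$. The inclusion of $K$ is null-homotopic
\begin{enumerate}
\item in $B_{r+1}$, if $2g+n\geq250(k+1)^3$;
\item in $B_{r+2}$, if $2g+n\geq23$ and $k\leq\omega-2$;
\item in $B_r$, if $n\geq4r(k+1)+4$;
\item in $B_{r+w}$, where $w$ depends only on $\Sigma$, if $k\leq\omega-1$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P:push}
For $0\leq r\leq s$, the pair $(B_s,S_{[r,s]})$ is $(\omega-1)$-connected.
\end{proposition}

\begin{proposition}\label{P:H1}
If $g\geq28$, $n\leq1$ and $s\geq3$, then $H_1(B_s;\bZ)$ has infinite rank.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Each hypothesis implies $k\leq\omega-2$. By Proposition \ref{P:push}, if $\varphi$ is null-homotopic in $B_s$, then it is null-homotopic in $S_{[r,s]}$. Make $\varphi$ simplicial and apply Proposition \ref{P:balls} to its image.
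\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
By Proposition \ref{P:push}, the map $H_1(S_{[r,s]})\to H_1(B_s)$ is onto. Apply Proposition \ref{P:H1}.
\end{proof}

\section{Surgery along a disc}\label{S:surgery}

Here we prove parts (1), (2) and (4) of Proposition \ref{P:balls}.

\subsection{Surgeries.}
Fix a hyperbolic metric. Curves are represented by geodesics, except for those we construct by surgery. Let $p$ be a puncture if $n>0$, and otherwise a point on no simple closed geodesic. Set $\bar\Sigma=\Sigma\cup\{p\}$ and $H=H_1(\bar\Sigma;\bZ/2)$. The dimension of $H$ is
$$\beta=2g+\max(n-2,0)\geq\omega+1.$$

Let $D\subset\bar\Sigma$ be a closed disc containing $p$ in its interior and missing $c$. After a small perturbation, $\partial D$ is transverse to any given finite family of curves. A \emph{chord} is a properly embedded arc in $D-\{p\}$. The \emph{arcs} of a curve $x$ meeting $D$ are the components of $x-\operatorname{int}D$. Each arc has a class in $H$, obtained by closing it up in $D$. The \emph{rank} of $x$ is the dimension of the span of these classes. A curve missing $D$ has no arcs and has rank zero.

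\begin{definition}
A \emph{surgery} of $x$ along $D$ is an essential simple closed curve made of one arc of $x$ and one chord, or of two arcs of $x$ and two chords.
\end{definition}

\begin{lemma}\label{L:onearc}
An essential simple closed curve $x$ that meets $D$ has a surgery with one arc.
\end{lemma}

\begin{proof}
If $n=0$, then $x$ is homotopic to a product of the loops obtained by closing its arcs, and one of these is non-trivial. If $n>0$, some arc $\alpha$ is not homotopic into $\partial D$ in the complement of $\operatorname{int}D$. A regular neighbourhood of $D\cup\alpha$ is an annulus containing $p$, and its boundary curves are the two ways to close $\alpha$ by a chord. Neither bounds a disc in $\Sigma$. They are not both peripheral, since $\Sigma$ is not a pants.
\end{proof}

\begin{lemma}\label{L:nonfilling}
Consider finitely many curves which, outside $D$, lie in a union of pairwise disjoint arcs and closed curves. If the classes of these arcs do not span $H$, then the curves form a non-filling set.
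\end{lemma}

\begin{proof}
A curve of the family that misses $D$ is disjoint from all the others. If there is no such curve, the family lies in a regular neighbourhood $F$ of $D$ and the arcs. If no component of $\partial F$ were essential, then $\bar\Sigma-F$ would consist of discs and once punctured discs, and $H_1(F;\bZ/2)\to H$ would be onto.
\end{proof}

\begin{lemma}\label{L:pigeon}
Suppose the endpoints of the arcs of $x$ lie in $R$ disjoint subdiscs of $D$. If $x$ has rank greater than $3R(R+1)/2$, then it has a surgery whose chords lie in these subdiscs.
\end{lemma}

\begin{proof}
There are $R(R+1)/2$ unordered pairs of subdiscs, allowing repetition. So four arcs with independent classes $\alpha_1,\dots,\alpha_4$ have their ends in the same pair. Any two of them can be joined into one simple closed curve by two chords in that pair. (When all four ends lie in one subdisc, choose a non-crossing matching different from the matching given by the arcs.)

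The classes $\alpha_1+\alpha_2$, $\alpha_1+\alpha_3$, $\alpha_2+\alpha_3$, $\alpha_1+\alpha_4$ are distinct and non-zero, and the first three sum to zero. The only relation among the classes of the punctures of $\bar\Sigma$ is that the sum of all of them vanishes. So one of our four classes is not the class of a puncture, and the corresponding curve is essential.
\end{proof}

The following estimate is the heart of the section.

\begin{lemma}\label{L:key}
If $\beta\geq21$, then every surgery of a curve in $B_r$ lies in $B_{r+1}$.
\end{lemma}

\begin{proof}
Induct on $r$. The curve $c$ has no surgeries. Let $u$ be a surgery of $x\in B_r-\{c\}$, and let $y\in B_{r-1}$ be adjacent to $x$. The chords of $u$ divide $D$ into at most three pieces.

If $y$ has rank at least $19$, Lemma \ref{L:pigeon} gives a surgery of $y$ disjoint from $u$. It lies in $B_r$ by induction, so $u\in B_{r+1}$.

Otherwise the arcs of $u$ and $y$ span a space of dimension at most $20$. Lemma \ref{L:nonfilling} gives $d(u,y)\leq2$, and again $u\in B_{r+1}$.
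\end{proof}

\subsection{Growing the disc.}
Let $K$ be as in Proposition \ref{P:balls}. Choose a simple loop $\gamma$ based at $p$ that misses $c$ and bounds an annulus with $c$. Put $\gamma$ in general position with the curves of $K$, and let $q_1,\dots,q_\nu$ be its crossings with them, in order. Let $D_0\subset\dots\subset D_\nu$ be thin disc neighbourhoods of initial segments of $\gamma$, where $D_t$ meets the curves of $K$ in one short chord through each of $q_1,\dots,q_t$.

Passing from $D_t$ to $D_{t+1}$ cuts one curve of $K$ in one more place. Moreover, $c$ has a representative $c'$ made of a chord of $D_\nu$ and the arc of $\gamma$ outside $D_\nu$. This arc misses all curves of $K$.

\begin{lemma}\label{L:flow}
There are maps $b_0,\dots,b_{\nu+1}$ from the vertices of $K$ to curves, with $b_0$ the inclusion and $b_{\nu+1}$ constant at $c$, such that the following hold for $t\leq\nu$.
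\begin{enumerate}
\item The curve $b_t(x)$ is $x$ if $x$ misses $D_t$, and is otherwise a one-arc surgery of $x$ along $D_t$.
\item For each simplex $\sigma$ of $K$, the set $b_t(\sigma)\cup b_{t+1}(\sigma)$ has at most $k+2$ elements. Their intersection numbers are universally bounded, and each subset with fewer than $\beta$ elements is non-filling.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t<\nu$, put $b_{t+1}(x)=b_t(x)$ unless $b_t(x)$ passes through $q_{t+1}$. This happens for at most one vertex $x_0$, and we let $b_{t+1}(x_0)$ be a one-arc surgery of $b_t(x_0)$ along $D_{t+1}$.

Consider $j$ curves from $b_t(\sigma)\cup b_{t+1}(\sigma)$. If they all belong to $b_t(\sigma)$, they use at most $j$ arcs outside $D_t$. Otherwise they use at most $j$ arcs outside $D_{t+1}$, since $b_t(x_0)$ and $b_{t+1}(x_0)$ together use at most two. For $t=\nu$ the same count works with $D_\nu$ and $c'$. Now apply Lemma \ref{L:nonfilling}.

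Each curve has at most two chords, and two chords can be arranged to cross at most twice. This bounds the intersection numbers.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:balls}(2)]
Here $\beta\geq21$ and $k+2\leq\omega<\beta$. By Lemmas \ref{L:key} and \ref{L:flow}, each set $b_t(\sigma)\cup b_{t+1}(\sigma)$ is a non-filling subset of $B_{r+1}$, and so a simplex of $\cR_{r+1}$. Thus consecutive maps $b_t\colon K\to\cR_{r+1}$ are linearly homotopic. Compose with the retraction to $B_{r+2}$ from Lemma \ref{L:retract}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:balls}(4)]
We first allow $w$ to depend on $r$ as well. Take a geodesic from $x$ to $c$, and replace each vertex that meets $D_t$ by a one-arc surgery, starting with $b_t(x)$. Consecutive curves then intersect at most twice, so $d(b_t(x),c)$ is bounded in terms of $r$.

Let $Q$ be the complex of sets of at most $\omega+1$ curves that obey the intersection bound of Lemma \ref{L:flow} and whose subsets of size at most $\omega$ are non-filling. The maps $b_t$ contract $K$ in $Q$. So it suffices to find a map $Q\to\cC\Sigma$ that fixes the $\omega$-skeleton of $\cC\Sigma$ and sends each simplex to a uniformly bounded neighbourhood of its vertices.

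On the non-filling simplices, use a map subordinate to $\tau\mapsto\tau^\perp$. The boundary of a filling simplex $\tau$ is then mapped to an $(\omega-1)$-sphere, which is null-homotopic in $\cC\Sigma$. Up to a homotopy near $\tau$, this sphere depends only on $\tau$, equivariantly under the mapping class group. There are finitely many orbits of such $\tau$, so the null-homotopies can be chosen with uniformly bounded diameter.

Finally we remove the dependence on $r$. Choose a geodesic from $c$ to each vertex $x$ of $K$. Send $(x,j)\in K\times[0,r]$ to its $j$th vertex, or to $x$ if $j\geq d(c,x)$. By hyperbolicity, the vertices of each cell of $K\times[0,r]$ go to a set whose diameter is bounded in terms of $\Sigma$. Use the constant map on $K\times\{0\}$ and the inclusion on $K\times\{r\}$, and extend over skeleta by the case already proved.
\end{proof}

\subsection{Losing only one sphere.}
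The proof of (2) lost one unit in Lemma \ref{L:key} and another in Lemma \ref{L:retract}. To avoid the second loss, we leave a curve alone until it has so many surgeries that they can be chosen disjoint.

\begin{proof}[Proof of Proposition \ref{P:balls}(1)]
Put $m=k+1$, $R=12m$ and $T=3R(R+1)/2+1$. Then
\begin{equation}\label{E:count}
mT+3(m+1)+1=216m^3+18m^2+4m+4\leq242m^3<\beta.
\end{equation}
Call a vertex of $K$ \emph{heavy at time $t$} if its rank for $D_t$ is at least $T$, and \emph{light at time $t$} otherwise.

Model the cone on $K$ as $K\times[0,\nu]$ together with the cone on $K\times\{\nu\}$. A cell $e$ other than the apex lies over a simplex $\sigma$ of $K$. It meets a set $I$ of integer times, of the form $\{t\}$ or $\{t,t+1\}$; cells containing the apex have $I=\{\nu\}$. Let $Z(e)$ be the complex whose simplices are the unions $\tau_1\cup\tau_2$ of the following kind.
\begin{itemize}
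\item Each member of $\tau_1$ is a vertex of $\sigma$ that is light at some time in $I$. If $e$ contains the apex, $c$ is also allowed.
\item The set $\tau_2$ consists of at most $k+2$ pairwise disjoint curves. Each is a surgery along $D_t$ of a vertex of $\sigma$ that is heavy at time $t$, for some $t\in I$.
\end{itemize}
To the apex assign $\{c\}$. Clearly $Z(e')\subset Z(e)$ when $e'$ is a face of $e$, and $Z(\sigma\times\{0\})=\sigma$.

We claim that $Z(e)\subset\cR_r$. Work with $D=D_{\max I}$. Rank grows by at most one at each time step, so the vertices of $\sigma$ allowed in $\tau_1$ have rank at most $T$. Each member of $\tau_2$ has at most three arcs and three chords, and $c'$ has one arc. By \eqref{E:count} and Lemma \ref{L:nonfilling}, $\tau_1\cup\tau_2$ is non-filling. Also $\tau_1\subset B_r$, and $\tau_2\subset B_{r+1}$ by Lemma \ref{L:key}. This proves the claim.

Next we claim that $Z(e)$ is $k$-connected. If any curve is allowed in $\tau_1$, then $Z(e)$ is a cone. Otherwise every $x\in\sigma$ is heavy at time $\max I$, and $Z(e)$ is the $(k+1)$-skeleton of the finite flag complex spanned by the allowed surgeries.

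Take at most $2m$ of these surgeries. The endpoints of their chords divide $\partial D$ into at most $R$ intervals. Choose a nearby parallel copy of some $x\in\sigma$. The endpoints of its arcs lie in thin subdiscs along these intervals that miss all the given chords. Lemma \ref{L:pigeon} now produces a surgery of $x$, up to isotopy, that is disjoint from all the given curves. So Lemma \ref{L:conic} proves the second claim.

The cone on $K$ has dimension at most $k+1$. We can therefore extend the inclusion of $K\times\{0\}$ one cell at a time, sending $e$ into $Z(e)$. This contracts $K$ in $\cR_r$, and hence in $B_{r+1}$ by Lemma \ref{L:retract}.
\end{proof}

\section{Surfaces with many punctures}

Sliding a puncture across curves preserves their disjointness. The only danger is that a curve becomes inessential.

\begin{proof}[Proof of Proposition \ref{P:balls}(3)]
Let $J=2r(k+1)+1$, and view punctures as marked points. Since $n\geq2J+2$, there are $J$ arcs $\gamma_j\colon[0,2]\to\Sigma-c$, each joining two punctures, that are pairwise disjoint even at their endpoints. The curves $e_j$ surrounding these arcs span a simplex of $B_1$.

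For $t\in[0,1]^J$, move each puncture $\gamma_j(0)$ to $\gamma_j(t_j)$. Identify the result with $\Sigma$ by an isotopy supported near the arcs. A fixed simple closed curve $v$ missing the new punctures then gives an isotopy class $v(t)$, and $c(t)=c$.

If $v$ is essential, $v(t)$ can be inessential only if $v$ bounds a disc containing at most one of the punctures that never move. There are at least three such punctures, so at most one side of $v$ is such a disc. That disc contains at least two punctures when $t=0$. So there is a set of at most two indices such that $v(t)$ is essential whenever $t$ vanishes at those indices.

Apply this along a chosen geodesic from a vertex $x\in K$ to $c$. We obtain a set $I(x)$ of at most $2r$ indices such that $x(t)\in B_r$ whenever $t$ vanishes on $I(x)$. (Any other curve of the geodesic that hits a moved puncture can be perturbed off it.)

Thicken each $x\in K$ to an annulus of parallel leaves transverse to the $\gamma_j$. Make it thin enough to miss the annuli of adjacent vertices and the next curve on the chosen geodesic. Parametrize the arcs so that $\gamma_j([1/2,2])$ misses all the annuli.

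Given a point $a=\sum a_x x$ of $K$, spread the weight $a_x$ evenly over the leaves parallel to $x$. After the punctures are moved, these leaves form a weighted multicurve $\Phi(a,t)$. This defines a continuous map to $B_r$ on the set of pairs $(a,t)$ for which $t$ vanishes on $I(x)$ whenever $a_x>0$. We have $\Phi(a,0)=a$.

Let $\epsilon=1/(k+2)$. Let $a'\in K$ have coordinates proportional to $\max(a_x-\epsilon,0)$, and put
$$t_j(a)=\prod_{x\,:\,j\in I(x)}\max(1-a_x/\epsilon,0).$$
Then $t(a)$ vanishes on $I(x)$ whenever $a'_x>0$. Move linearly from $a$ to $a'$, and then follow $\Phi(a',\lambda t(a))$ for $0\leq\lambda\leq1$. This is a homotopy in $B_r$ from the inclusion to $\psi(a)=\Phi(a',t(a))$.

As $J>2r(k+1)$, for each $a$ some $t_j(a)$ equals $1$. Choose a partition of unity $\lambda_j$ subordinate to the open cover $\{t_j>1/2\}$ of $K$. Where $t_j>1/2$, the multicurve $\psi(a)$ is disjoint from $e_j$. So $\psi$ is linearly homotopic in $B_r$ to $\sum\lambda_je_j$, whose image lies in one simplex.
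\end{proof}

\section{Pushing away from the center}

We prove Proposition \ref{P:push} by an induction on complexity, for which we need a class of subcomplexes that is inherited by links.

\begin{definition}
Let $\xi(U)\geq1$. A full subcomplex $X\subset\cC U$ is \emph{ample} if, for every simplex $\tau$ of $X$, including the empty one, and every component $V$ of $U-\tau$ other than a pants, $X$ contains all curves of $V$ outside a bounded subset of $\cC V$.
\end{definition}

\begin{lemma}\label{L:ample}
If $U$ has a puncture, every ample subcomplex of $\cC U$ is $(\omega(U)-1)$-connected.
\end{lemma}

This is clear when $\xi(U)=1$, since then $\omega(U)=0$. For the next two subsections, let $U$ be any surface with $\xi(U)\geq2$, and assume Lemma \ref{L:ample} in smaller complexity. Spheres and balls are taken in $\cC U$, about a fixed vertex $c$.

\subsection{A refinement of distance.}
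For $v\in S_r$, let $N(v)$ be its set of neighbours in $S_{r-1}$. Let $\ell(v)$ be the maximal length of a chain $N(v)\supsetneq N(v_1)\supsetneq\cdots$ with all $v_i\in S_r$. The set $N(v)$ consists of all the curves of $S_{r-1}$ in the subsurface that $N(v)$ fills. So such a chain gives strictly nested essential subsurfaces, and $\ell$ is bounded in terms of $U$.

Define the \emph{height} $h(v)=(d(c,v),-\ell(v))$, ordered lexicographically. If $u,v$ lie on the same sphere and $N(u)\subset N(v)$, then $h(u)\geq h(v)$, with equality only when $N(u)=N(v)$. This has the following consequence.

\begin{lemma}\label{L:same}
Suppose $v\neq c$, that $u$ is disjoint from every curve of $N(v)$, and that $h(u)\geq h(v)$. Then $h(u)=h(v)$ and $N(u)=N(v)$.
\end{lemma}

\begin{proof}
Since $N(v)\ne\emptyset$, we have $d(c,u)\leq d(c,v)$. So equality holds and $N(v)\subset N(u)$.
\end{proof}

\begin{lemma}\label{L:generic}
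Let $V$ be a component of the complement of a multicurve, other than a pants, and let $v$ be a boundary curve of $V$. All $u$ outside a bounded subset of $\cC V$ satisfy $h(u)\geq h(v)$. The inequality is strict if $v=c$ or if some curve of $N(v)$ cuts $V$.
\end{lemma}

\begin{proof}
For $u$ outside a bounded set, every geodesic from $u$ to $c$ has a vertex $b$ not cutting $V$. This follows from Theorem \ref{T:BGI} if $c$ cuts $V$, and is trivial otherwise. Such a $b$ differs from $u$ and is disjoint from $v$, so
$$d(c,u)\geq d(c,b)+1\geq d(c,v).$$
If $d(c,u)=d(c,v)$, then $v\neq c$ and $b$ is always the vertex next to $u$. In that case $N(u)$ consists of curves of $N(v)$ that do not cut $V$.
\end{proof}

\subsection{Removing one height.}

\begin{lemma}\label{L:step}
Let $X\subset\cC U$ be ample and let $\eta$ be a value of $h$. Put $X_0=X\cap\{h\geq\eta\}$ and $X_1=X\cap\{h>\eta\}$. Then $X_0$ is built from $X_1$ in a number of stages bounded in terms of $U$. Each stage attaches joins $\mu*L_\mu$ along $\partial\mu*L_\mu$, where $\mu$ is a non-empty simplex with vertices of height $\eta$, and $\partial\mu*L_\mu$ is $(\omega(U)-2)$-connected.
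\end{lemma}

\begin{proof}
Call the vertices of $X$ of height $\eta$ \emph{low}. Let $\sigma$ be a non-empty simplex of low vertices. A component of $U-\sigma$ is \emph{dead} if it has a boundary curve $v\neq c$ such that no curve of $N(v)$ cuts it. Otherwise it is \emph{live}. By Lemma \ref{L:same}, all vertices of $X_0$ inside a dead component or on its boundary are low and have the same set $N$.

The \emph{core} $\mu$ of $\sigma$ is the set of its curves that border a live component. Deleting the other curves merges dead components having a common set $N$. No curve of $N$ cuts such a union, since it cuts none of the pieces and is not a member of $\sigma$. As $N\neq\emptyset$, the union is not all of $U$. Hence $\mu\neq\emptyset$, the live components of $U-\mu$ are those of $U-\sigma$, and its other components are dead.

Let $L_\mu$ be the join of the complexes $X_1\cap\cC V$ over the live components $V$ of $U-\mu$, and the complexes $X_0\cap\cC V$ over the dead ones. The simplices of $X_0$ whose low part has core $\mu$ are exactly the unions $\mu\cup\tau$, where $\tau$ is a possibly empty simplex of $L_\mu$.

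Order the cores lexicographically by $(A(\mu),|\mu|)$, where $A$ is the sum of $|\chi|$ over the dead components. Suppose $\sigma$ has core $\mu$, and let $\sigma'$ be a non-empty face of $\sigma$ not containing $\mu$, with core $\mu'$. A component of $U-\sigma'$ that contains a live component of $U-\sigma$ is live, by Lemma \ref{L:same}. So $A(\mu')\leq A(\mu)$. If equality holds, the live components for $\sigma'$ are unions of live components for $\sigma$, and then $\mu'\subset\mu\cap\sigma'\subsetneq\mu$. Either way $\mu'$ precedes $\mu$. So in this order $\mu*L_\mu$ is attached exactly along $\partial\mu*L_\mu$.

Each factor of $L_\mu$ not coming from a pants is ample in $\cC V$. This follows from the ampleness of $X$ and Lemma \ref{L:generic}. For the empty simplex we apply that lemma to a boundary curve of $V$, getting a strict inequality when $V$ is live. For a non-empty simplex $\tau$ we apply it to a boundary curve belonging to $\tau$. By induction, the factor for $V$ is $(\omega(V)-1)$-connected. This also holds for pants, with the convention that the empty set is $(-2)$-connected.

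The number $\omega+1$ equals $|\chi|-1$ in genus zero, $|\chi|+1$ for closed surfaces, and $|\chi|$ otherwise. So its sum over components drops by at most one when we cut along a curve, giving
$$|\mu|+\sum_V(\omega(V)+1)\geq\omega(U)+1.$$
The join $\partial\mu*L_\mu$ has connectivity at least $|\mu|-3+\sum_V(\omega(V)+1)$, which is at least $\omega(U)-2$.
\end{proof}

Each $\mu*L_\mu$ is contractible, so each pair $(\mu*L_\mu,\partial\mu*L_\mu)$ is $(\omega(U)-1)$-connected. Also $\mu*L_\mu$ lies within distance $1$ of a vertex of $\mu$. Since $h$ takes boundedly many values on each sphere, we obtain the following.

\begin{corollary}\label{C:push}
If $X$ is ample and $r<s$, then the pair $(X\cap S_{[r,s]},X\cap S_{[r+1,s]})$ is $(\omega(U)-1)$-connected. A map from a finite complex of dimension at most $\omega(U)-1$ to the first space can be homotoped into the second, moving points a distance bounded in terms of $U$.
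\end{corollary}

\subsection{Completing the induction.}

\begin{proof}[Proof of Lemma \ref{L:ample}]
Let $\xi(U)\geq2$, and let $\varphi$ map a sphere of dimension $k\leq\omega(U)-1$ to an ample $X$. Its image lies in some $B_s$. By Corollary \ref{C:push}, $\varphi$ is homotopic in $X$ to maps $\varphi_R$ into $X\cap S_R$, for all $R\geq s$, with $\varphi_R$ and $\varphi_{R+1}$ uniformly close.

The sequences $R\mapsto\varphi_R(\theta)$ are therefore uniform quasi-geodesics. Their limits $\varphi_\infty(\theta)$ in the Gromov boundary satisfy
$$(\varphi_R(\theta)\cdot\varphi_\infty(\theta))_c\geq R-O(1),$$
and in particular $\varphi_\infty$ is continuous. Since $\omega(U)\leq\xi(U)-1$, Theorem \ref{T:Gabai} extends $\varphi_\infty$ to a map $\psi$ from the $(k+1)$-disc to the boundary.

Fix a large $R$. Triangulate the disc so finely that the $\psi$-images of any two points in one simplex have Gromov product at least $R$. Use $\varphi_R$ on the boundary sphere. Send each interior vertex to a point of $S_R$ on a uniform quasi-geodesic ray from $c$ to its $\psi$-image. By hyperbolicity, the part of each simplex mapped so far has image of diameter bounded independently of $R$.

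Extend over skeleta using Proposition \ref{P:balls}(4) for $U$, which was proved in Section \ref{S:surgery}. The resulting null-homotopy of $\varphi_R$ stays within a distance of $S_R$ that is independent of $R$. As $X$ contains the complement of a ball, this null-homotopy lies in $X$ when $R$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:push}]
Apply Corollary \ref{C:push} to $X=\cC\Sigma$, once for each of the radii $0,\dots,r-1$.
\end{proof}

\section{Pentagons on closed surfaces}

It remains to prove Proposition \ref{P:H1}.

\subsection{Permutations.}
We compose permutations from right to left. The next proof splices small permutation representations together, a method familiar from the work of Higman and Conder \cite{Conder}.

\begin{lemma}\label{L:perm}
For $g\geq28$ there are permutations $\rho,\iota$ of $4g-4$ points such that $\iota$ is an involution without fixed points, $\rho^5=(\iota\rho)^5=1$, and the group $\langle\iota,\rho\iota\rho^{-1}\rangle$ is transitive.
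\end{lemma}

\begin{proof}
Write $[i,j]$ for the cycle $(i\ i{+}1\,\cdots\,j)$. Consider the following four pieces, each on a set $\{1,\dots,N\}$.
$$\begin{array}{c|l|l}
N&\rho_0&\iota\\ \hline
4&[1,4]&(1\ 4)(3\ 2)\\ \hline
8&[1,5]&(1\ 8)(2\ 5)(7\ 4)(6\ 3)\\ \hline
16&[1,4][5,9][10,14]&(1\ 9)(3\ 11)(6\ 7)(8\ 2)\\
&&(5\ 10)(13\ 16)(14\ 12)(4\ 15)\\ \hline
36&[1,4][5,9][10,14]&(1\ 9)(3\ 15)(27\ 10)(35\ 14)(22\ 4)(16\ 17)\\
&[15,19][20,24]&(18\ 29)(21\ 13)(32\ 34)(36\ 33)(30\ 5)(2\ 8)\\
&[25,29][30,34]&(26\ 19)(25\ 7)(24\ 11)(28\ 20)(12\ 31)(6\ 23)
\end{array}$$
Direct inspection shows the following.
\begin{itemize}
\item The involution $\rho_0\iota\rho_0^{-1}$ exchanges the second entry of each listed transposition with the first entry of the next, cyclically. So in each piece the matchings $\iota$ and $\rho_0\iota\rho_0^{-1}$ form a single circuit.
\item For $N\neq8$, the point $1$ lies in a $4$-cycle of $\rho_0$ and a $2$-cycle of $\iota\rho_0$.
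\item For $N\neq4$, the point $N$ is fixed by $\rho_0$ and lies in a $3$-cycle of $\iota\rho_0$.
\item All other cycles of $\rho_0$ and $\iota\rho_0$ have length $1$ or $5$.
\end{itemize}

Write $g=4+4i+9j$ with $i,j\geq0$. Line up the piece of size $4$, then $i$ pieces of size $16$ and $j$ of size $36$, and finally the piece of size $8$. There are $4g-4$ points in all. Let $\pi$ be the product of the transpositions exchanging the point $1$ of a piece with the last point of the next piece, and put $\rho=\rho_0\pi$.

Each transposition merges a $4$-cycle of $\rho_0$ with a fixed point, and a $2$-cycle of $\iota\rho_0$ with a $3$-cycle. So $\rho^5=(\iota\rho)^5=1$. In the second matching, each transposition exchanges endpoints of two edges that lie on different circuits, which merges those circuits. This gives transitivity.
\end{proof}

\subsection{Pentagons.}

\begin{lemma}\label{L:pentagon}
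A closed surface of genus $g\geq28$ has curves $A_i$, $i\in\bZ/5$, such that for all $i$:
\begin{enumerate}
\item $A_i$ crosses $A_{i+1}$ and is disjoint from $A_{i+2}$;
\item $A_{i+3}$ is the only curve disjoint from both $A_i$ and $A_{i+1}$;
\item $A_i\cup A_{i+2}$ is non-separating.
\end{enumerate}
\end{lemma}

\begin{proof}
Double a regular right-angled hyperbolic pentagon to get a sphere with cone points $p_i$ and equatorial edges $e_i=[p_i,p_{i+1}]$. With $\rho,\iota$ from Lemma \ref{L:perm}, put $\iota_i=\rho^i\iota\rho^{-i}$. Then $\iota_0\iota_1\cdots\iota_4=(\iota\rho)^5\rho^{-5}=1$.

So there is a connected branched cover $\Sigma$ of degree $4g-4$ with monodromy $\iota_i$ about $p_i$, based at the center of one pentagon. All local degrees over the $p_i$ equal two. Hence the hyperbolic metric lifts to a smooth one, and $\chi(\Sigma)=(4g-4)(2-5/2)=2-2g$.

Let $A_i$ be the preimage of $e_i$. It is a union of disjoint simple closed geodesics, and it is connected since $\langle\iota_i,\iota_{i+1}\rangle$ is transitive. Statement (1) is clear. The complement of $e_i\cup e_{i+1}$ is an open disc neighbourhood of $e_{i+3}$ containing only the cone points $p_{i+3},p_{i+4}$. Its preimage is an annulus with core $A_{i+3}$, which gives (2).

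Both ends of this annulus meet the connected set $A_i\cup A_{i+1}$, so each of the five curves is non-separating. If $A_i\cup A_{i+2}$ separated, the two curves would be homologous mod $2$. The order five rotation of the sphere lifts to $\Sigma$, because conjugation by $\rho$ shifts the monodromy. So all five classes would be equal. Their sum is zero, since the five curves bound the preimage of a pentagon. Each class would then vanish, a contradiction.
\end{proof}

\subsection{The proof.}

\begin{proof}[Proof of Proposition \ref{P:H1}]
First let $n=0$. Rename the curves $(A_0,A_2,A_4,A_1,A_3)$ as $(z,y,a,a',y')$. They form a $5$-cycle in which each vertex is the only curve disjoint from its two neighbours. Let $x,x'$ be the images of $a,a'$ under a high power of the Dehn twist about $z$. Then $(z,y,x,x',y')$ is a $5$-cycle with the same property.

Let $W$ be the set of vertices adjacent to both $x$ and $x'$. It is non-empty. We claim that
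\begin{equation}\label{E:far}
d(u,a)\geq3\quad\text{and}\quad d(u,a')\geq3\qquad\text{for all }u\in W.
\end{equation}
The only curve disjoint from $z$ and $x$ is $y$, which crosses $x'$. So $u$ crosses $z$. Its projection to the annulus about $z$ is close to that of $x$, and hence far from those of $a$ and $a'$.

If $d(u,a)\leq2$, Theorem \ref{T:BGI} gives a vertex disjoint from $z$ on a geodesic from $u$ to $a$. This is neither $u$ nor $a$, so it is adjacent to both, and it must be $y$. Then $u$ is disjoint from $y$ and $x'$, forcing $u=x$, which is absurd. The argument for $a'$ is symmetric, and \eqref{E:far} follows.

The surface $V=\Sigma-(a\cup a')$ is connected, and only $a$ and $a'$ fail to cut it. The set $W$ has bounded projection to $V$, since its members are disjoint from $x$. Choose $c_3\in\cC V$ far from this projection. Every geodesic from $c_3$ to $W$ passes through $a$ or $a'$. Using \eqref{E:far} and the paths $c_3,a,y,x$ and $c_3,a',y',x'$, we get the case $s=3$ of
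\begin{equation}\label{E:edge}
x,x'\in B_s(c_s),\qquad W\cap B_s(c_s)=\emptyset.
\end{equation}
If $c_s$ is non-separating and satisfies \eqref{E:edge}, the same argument with $V=\Sigma-c_s$ produces $c_{s+1}$.

At every step $V$ has genus at least $g-2\geq g/2$. So the curves of each topological type in $\Sigma$ form an unbounded subset of $\cC V$. We may thus take the intermediate centers non-separating and the last one of the same type as $c$. After applying a mapping class, \eqref{E:edge} holds with $c_s=c$.

Now $xx'$ is an edge of $S_s$ lying in no triangle of $B_s$. Powers of the Dehn twist about $c$ give infinitely many such edges. The cochain dual to each is a cocycle on $B_s$. Closing each edge up by two geodesics to $c$ gives a loop that traverses that edge once and no other edge of $S_s$. These loops are therefore independent in $H_1(B_s;\bZ)$.

Finally let $n=1$. Forgetting the puncture defines a simplicial map $\cC\Sigma_{g,1}\to\cC\Sigma_{g,0}$. It has a simplicial section: realize curves as geodesics, and place the puncture off all of them. Choosing the side of the puncture suitably and applying a mapping class, we may assume that $c$ lies in the image of the section. Both maps are $1$-Lipschitz, so the ball of radius $s$ for the closed surface is a retract of $B_s$.
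\end{proof}

\end{document}
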